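\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ca}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tp}{\bar\otimes}
\newcommand{\F}{\mathbb F}
\newcommand{\Gb}{\overline G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Neshveyev-St\o rmer rigidity for mixing extensions of distal actions: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Chifan and Das states that if $\G$ is icc and $\G\ca X$ is a nontrivial mixing extension of a free distal action, then every isomorphism $L^\infty(X)\rtimes\G\to L^\infty(Y)\rtimes\La$ carrying $L(\G)$ onto $L(\La)$ comes from a conjugacy of the actions, up to a character and a unitary of $L(\La)$. We show that this is false as stated, already over a profinite base. We give a short proof of a corrected theorem, in which either the mixing holds almost everywhere or the base is a compact group. The proof needs no heights, no quasinormalizers and no conjugacy theorem for Cartan subalgebras.
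\end{abstract}

\section{Introduction}

The crossed product $L^\infty(X)\rtimes\G$ of a probability measure preserving (pmp) action is generated by the two subalgebras $L^\infty(X)$ and $L(\G)$, and one may ask what each of them remembers. For free actions, Singer \cite{Si55} showed that the position of $L^\infty(X)$ encodes the orbits. Neshveyev and St\o rmer \cite{NS} conjectured that, for weakly mixing actions of abelian groups, the position of $L(\G)$ determines the action. They proved this when the unitary conjugacy class of $L^\infty(X)$ is also given. The extra assumption was removed by Popa \cite{Po04} for Bernoulli actions and by Boutonnet \cite{Bo12} for mixing Gaussian actions. Chifan and Das \cite{CD} then studied the following property for groups with infinite conjugacy classes (icc). Below, all groups are countable and all actions are pmp on standard spaces.

\begin{defn}
An action $\G\ca^\sigma X$ is \emph{NS-rigid} if, for every action $\La\ca^\alpha Y$ and every $\ast$-isomorphism $\Theta:L^\infty(X)\rtimes\G\to L^\infty(Y)\rtimes\La$ with $\Theta(L(\G))=L(\La)$, there are a unitary $x\in L(\La)$, a character $\omega:\G\to\mathbb T$ and an isomorphism $\delta:\G\to\La$ such that
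\begin{equation}\label{concl}
x\Theta(L^\infty(X))x^*=L^\infty(Y)\quad\text{and}\quad \Theta(u_\g)=\omega(\g)\,x^*v_{\delta(\g)}x\quad(\g\in\G).
\end{equation}
Here $u_\g$ and $v_\la$ are the canonical unitaries. In this case $\Ad x\circ\Theta$ conjugates the two actions.
\end{defn}

\noindent Let $X\to X_0$ be an extension, and put $A=L^\infty(X)$ and $A_0=L^\infty(X_0)$. As in \cite[Definition 2.6]{CD}, the extension is \emph{mixing} if
\begin{equation}\label{mixdef}
E_{A_0}(a\,\sigma_\g(a'))\longrightarrow0\qquad\text{as }\g\to\infty
\end{equation}
in $\|\cdot\|_2$, for all $a,a'\in A\ominus A_0$. We call it \emph{pointwise mixing} if \eqref{mixdef} holds almost everywhere for all $a,a'$ in some set $\mathcal T\subset A\ominus A_0$ whose $A_0$-linear span is $\|\cdot\|_2$-dense in $A\ominus A_0$. This implies mixing, by dominated convergence.

The main result of \cite{CD} (Theorems 1.2 and 4.8 there) asserts that $\G\ca X$ is NS-rigid whenever $\G$ is icc, the distal quotient $X_d$ is free, and $X\to X_d$ is nontrivial and mixing. Our aim was a simpler proof of this statement. \emph{We do not prove it in that generality, because it is false.} We prove the following two results instead.

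\begin{thm}\label{main}
Let $\G$ be an icc group and let $\G\ca X$ be a nontrivial mixing extension of a free distal action $\G\ca X_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] the extension is pointwise mixing;
\item[(b)] $X_0$ is a compact group on which $\G$ acts by left translations.
\end{enumerate}
Then $\G\ca X$ is NS-rigid.
\end{thm}

\begin{thm}\label{counter}
There are an icc group $\G$ and a free ergodic action $\G\ca X$, whose distal quotient $X_d$ is free and profinite and whose extension $X\to X_d$ is nontrivial and mixing, with the following property. Some automorphism $\Theta$ of $L^\infty(X)\rtimes\G$ satisfies $\Theta(L(\G))=L(\G)$, and \eqref{concl} fails for all $x,\omega,\delta$.
\end{thm}

\noindent Case (a) contains every product $X_0\times Z$ of a free distal action with a nontrivial mixing one, by taking $\mathcal T=L^\infty(Z)\ominus\mathbb C$. In particular it contains the Gaussian examples of \cite{CD}. Case (b) keeps the original notion of mixing and contains the bases $\varprojlim\G/\G_n$ with $\G_n$ normal. In both cases $\La\ca Y$ is arbitrary.

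The gap in \cite{CD} is Theorem 2.9, a relative version of \cite[Theorem 3.1]{Po03} whose proof is omitted there and which does not follow from \eqref{mixdef}. We use (a) or (b) only once, in place of that theorem. So our argument also gives NS-rigidity for every extension in the original statement for which \cite[Theorem 2.9]{CD} is valid.

The argument in \cite{CD} matches the two distal towers by quasinormalizers, transfers mixing to $\La\ca Y$, proves freeness of $\La\ca Y_d$, conjugates the Cartan subalgebras, bounds a height from below, invokes \cite[Theorem 3.1]{IPV10}, and ends with a further approximation. We keep its idea of playing mixing against the abelian algebra of the base. The rest is replaced by consequences of one fact: $(u_\g)$ and $(v_\la)$ are two orthonormal bases of the same Hilbert space. This makes intertwining symmetric (Lemma \ref{sym}). It also turns an intertwiner into a field of unitaries of $L(\G)$ over $Y$, and this field is essentially constant because an icc group carries only one conjugation invariant probability measure (Lemma \ref{field}). Apart from textbook facts, the only result quoted in the proof is Popa's intertwining theorem.

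Theorem \ref{main} is proved in Sections \ref{prelim} and \ref{rigid}. Section \ref{example} contains the counterexample and can be read independently.

\section{Preliminaries and two technical results}\label{prelim}

In Sections \ref{prelim} and \ref{rigid}, $\G$ is icc and $\G\ca X_0$ is a free factor of $\G\ca X$. We take $X$ ergodic, as in \cite[Theorem 4.8]{CD}, and remove this assumption at the end of Section \ref{rigid}. Suppressing $\Theta$, we write $B=L^\infty(Y)$ and
\[
M=A\rtimes\G=B\rtimes\La,\qquad N=A_0\rtimes\G,\qquad P=L(\G)=L(\La).
\]
Both $M$ and $P$ are factors. Hence there is only one trace $\tau$, the action $\La\ca Y$ is ergodic, and $\La$ is icc.

\subsection{Intertwining}

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}; see \cite[Theorem F.12]{BO}}]\label{popa}
For unital von Neumann subalgebras $C,D$ of a separable tracial von Neumann algebra $\mathcal M$, the following are equivalent.
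\begin{enumerate}
\item No sequence of unitaries $w_n\in C$ satisfies $\|E_D(sw_nt)\|_2\to0$ for all $s,t\in\mathcal M$.
\item $L^2(\mathcal M)$ contains a nonzero $C$-$D$-subbimodule of finite right $D$-dimension.
\item There are projections $p\in C$, $q\in D$, a unital normal $\ast$-homomorphism $\psi:pCp\to qDq$ and a nonzero partial isometry $v\in p\mathcal Mq$ with $cv=v\psi(c)$ for all $c\in pCp$.
\end{enumerate}
\end{thm}

\noindent When these hold one writes $C\prec_{\mathcal M}D$.

\subsection{Mixing extensions}

The computation below goes back to \cite[Section 3]{Po03}, and its first case is \cite[Lemma 2.7]{CD}. The second case says that $N\subset M$ is mixing relative to $A_0$ in the sense of Boutonnet (see \cite[Definition 3.3]{Dr}).

\begin{lem}\label{mix}
Assume that $X\to X_0$ is mixing. Let $w_n=\sum_\g w_{n,\g}u_\g$ lie in the unit ball of $N$, with $\|w_{n,\g}\|_2\to0$ for every $\g$. If all $w_n$ belong to $P$, or if the extension is pointwise mixing, then $\|E_N(sw_nt)\|_2\to0$ for all $s,t\in M\ominus N$.
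\end{lem}

\begin{proof}
In the first case put $\mathcal T=A\ominus A_0$. Each of $N\mathcal T$ and $\mathcal TN$ spans a dense subspace of $M\ominus N$. Approximating first $s$ and then $t$ in $\|\cdot\|_2$, and using that $E_N$ is $N$-bimodular, we may assume $s,t\in\mathcal T$. With $\varphi_\g=E_{A_0}(s\sigma_\g(t))$ we have
\begin{equation}\label{formula}
\|E_N(sw_nt)\|_2^2=\sum_\g\int_{X_0}|w_{n,\g}|^2|\varphi_\g|^2,\qquad\sum_\g|w_{n,\g}|^2=E_{A_0}(w_nw_n^*)\le1 .
\end{equation}
For a finite set $F\subset\G$, the terms with $\g\in F$ tend to $0$. The remaining terms add up to at most $\sup_{\g\notin F}\|\varphi_\g\|_2^2$ in the first case, where the $w_{n,\g}$ are scalars, and to at most $\int\sup_{\g\notin F}|\varphi_\g|^2$ in the second. These bounds tend to $0$ as $F\nearrow\G$.
\end{proof}

\noindent{\bf Remark.} Mixing alone does not bound $\int\sup_{\g\notin F}|\varphi_\g|^2$, and the conclusion can fail. Consider the classical $T,T^{-1}$ skew product over $X_0=\{\pm1\}^{\mathbb Z}$, in which a Bernoulli fibre is moved by a simple random walk. This extension is mixing, since the walk tends to infinity in probability. By recurrence, the subrelation on which the walk vanishes has infinite classes. Its von Neumann algebra $C\subset N$ is therefore of type II$_1$, so $C\nprec_NA_0$. Yet $C$ commutes with the functions of the fibre. This contradicts \cite[Theorem 2.9]{CD}, according to which $C\nprec_NA_0$ forces the quasinormalizer of $C$ to lie in $N$.

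\subsection{Distal actions}

An extension $A'\subset A''$ is \emph{compact} if $L^2(A'')$ is densely spanned by elements $f\in A''$ with the following property. For each $\varepsilon>0$ there are $\xi_1,\dots,\xi_k\in A''$ and $C>0$ such that every $\sigma_\g(f)$ is within $\varepsilon$ in $\|\cdot\|_2$ of a sum $\sum_i\xi_ic_i$ with $c_i\in A'$ and $\|c_i\|\le C$. An action is \emph{distal} if it is obtained from the trivial one by a transfinite sequence of compact extensions and inverse limits \cite{Fu77,Zi76}. The next lemma is the usual incompatibility of compactness and weak mixing.

\begin{lem}\label{distal}
Assume that $X_0$ is distal. Let $Q\subset\mathcal M$ be tracial von Neumann algebras and let $\pi:N\to\mathcal M$ be a trace preserving embedding such that the unitaries $w_\g=\pi(u_\g)$ normalize $Q$. If there is a sequence $\g_n$ with $\|E_Q(sw_{\g_n}tw_{\g_n}^*)\|_2\to0$ for all $s,t\in\mathcal M\ominus Q$, then $\pi(A_0)\subset Q$.
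\end{lem}

\begin{proof}
By transfinite induction, it suffices to show that $\pi(A')\subset Q$ implies $\pi(A'')\subset Q$ for a compact extension $A'\subset A''$ inside $A_0$. Write $a^\perp=\pi(a)-E_Q(\pi(a))$, and take $f,\varepsilon,\xi_i,C$ as above. Then $w_\g f^\perp w_\g^*=\sigma_\g(f)^\perp$ is within $\varepsilon$ of $\sum_i\xi_i^\perp\pi(c_i)$, so
\[
\|f^\perp\|_2^2\le\varepsilon\|f^\perp\|_2+C\sum_i\|E_Q((\xi_i^\perp)^*w_\g f^\perp w_\g^*)\|_2 .
\]
Along $\g_n$ this gives $\|f^\perp\|_2\le\varepsilon$. Hence $f^\perp=0$.
\end{proof}

\noindent We apply this to the comultiplication of Popa and Vaes \cite{PV09}. It replaces the comparison of distal towers in \cite{CD} (see also \cite{BCC}) and needs no structure theory for $\La\ca Y$.

\begin{prop}\label{graded}
If $X_0$ is distal and $X\to X_0$ is mixing, then $N=B_0\rtimes\La$, where $B_0=B\cap N$.
\end{prop}

\begin{proof}
Let $\Delta:M\to M\tp P$ be the trace preserving embedding $\Delta(bv_\la)=bv_\la\otimes v_\la$. Note that $\Delta(u_\g)\in P\tp P\subset N\tp P$. For $s,t\in M\ominus N$,
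\[
\|E_{N\tp P}((s\otimes1)\Delta(u_\g)(t\otimes1))\|_2^2=\sum_\la|\tau(u_\g v_\la^*)|^2\,\|E_N(sv_\la t)\|_2^2 .
\]
The weights $|\tau(u_\g v_\la^*)|^2$ sum to $1$ in each variable. So Lemma \ref{mix} gives $\|E_N(sv_\la t)\|_2\to0$ as $\la\to\infty$, and then the displayed sum tends to $0$ as $\g\to\infty$. By bimodularity and density, $s\otimes1$ and $t\otimes1$ can be replaced by any two elements of $M\tp P$ orthogonal to $N\tp P$. Lemma \ref{distal} now yields $\Delta(N)\subset N\tp P$. Thus if $\sum_\la b_\la v_\la\in N$, then each $b_\la v_\la$ lies in $N$, that is, $b_\la\in B_0$.
\end{proof}

\section{Actions that are NS-rigid}\label{rigid}

\subsection{A conjugacy criterion}

The criterion of this subsection extends \cite[Theorem 4.5]{CD}, which follows earlier criteria in \cite{NS,Po04}. We assume only an intertwining, and $\La\ca Y$ need not be free. Put $\mathcal G=\{tu_\g:t\in\mathbb T,\ \g\in\G\}$.

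\begin{lem}\label{field}
Let $\xi:Y\to\mathcal U(P)$ be measurable, with $\xi(\la y)v_\la\in\mathcal G\xi(y)$ for all $\la$ and a.e.\ $y$. Then there is $z\in\mathcal U(P)$ such that $\xi(y)\in\mathcal Gz$ for a.e.\ $y$.
\end{lem}

\begin{proof}
Put $z_\g(y,y')=\xi(y)^*u_\g\xi(y')$. By Parseval's identity, $\sum_\g|\tau(z_\g)|^2=\|\xi(y')\xi(y)^*\|_2^2=1$. Hence
\[
m(\mu)=\iint\sum_\g|\tau(z_\g)|^2\,|\tau(z_\g v_\mu^*)|^2\,dy\,dy'\qquad(\mu\in\La)
\]
defines a probability measure on $\La$. Replacing $(y,y')$ by $(\la y,\la y')$ permutes the $z_\g$, multiplies them by scalars of modulus one, and conjugates them by $v_\la$. So $m$ is conjugation invariant. As $\La$ is icc, $1=m(e)=\iint\sum_\g|\tau(z_\g)|^4$. For a.e.\ $(y,y')$ it follows that $|\tau(z_\g)|=1$ for some $\g$. This $z_\g$ is a scalar, so $\xi(y)\in\mathcal G\xi(y')$. Take $z=\xi(y')$ for a typical $y'$.
\end{proof}

\noindent Fourth powers of Fourier coefficients also appear in the proof of \cite[Theorem 3.1]{IPV10}, a result that the lemma lets us avoid. In the next proof we disintegrate $L^2(M)$ over $Y$. This is a standard device; see \cite[Section 2]{Zh} for a recent use.

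\begin{thm}\label{criterion}
If $A_0\prec_MB$, then \eqref{concl} holds for some $x,\omega,\delta$.
\end{thm}

\begin{proof}
Identify $L^2(M)$ with $L^2(Y;L^2(P))$ by sending $pb$ to $y\mapsto b(y)p$, for $p\in P$ and $b\in B$. Then
\[
(p\eta b)(y)=b(y)\,p\,\eta(y),\quad(\eta v_\la)(y)=\eta(\la y)v_\la,\quad\langle\eta(y),\eta'(y)\rangle=E_B(\eta'^*\eta)(y).
\]
Call $\eta\in L^2(M)$ an \emph{eigenvector} if $a\eta=\eta\,(a\circ f)$ for all $a\in A_0$, where $f:\supp\eta\to X_0$ is a measurable map under which null sets have null preimages. Theorem \ref{popa}(3) provides a nonzero eigenvector. If $\eta$ is an eigenvector, then so are $u_\g\eta$ and $\eta v_\la$, with the maps $y\mapsto\g f(y)$ and $y\mapsto f(\la y)$. Eigenvectors can also be multiplied by functions of $y$ and glued along disjoint supports. Since $Y$ is ergodic, there is therefore an eigenvector $(\xi,f)$ with $\|\xi(y)\|_2=1$ a.e.

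For two eigenvectors $(\eta,f_1)$ and $(\eta',f_2)$, computing $E_B(\eta'^*a\eta)$ in two ways gives
\[
a(f_1(y))\langle\eta(y),\eta'(y)\rangle=a(f_2(y))\langle\eta(y),\eta'(y)\rangle .
\]
Letting $a$ run over a countable separating family, we get $\eta(y)\perp\eta'(y)$ for a.e.\ $y$ with $f_1(y)\ne f_2(y)$.

By freeness, the points $\g f(y)$ are distinct for a.e.\ $y$, so the vectors $u_\g\xi(y)$ are orthonormal. Thus $\xi(y)\xi(y)^*\in L^1(P)$ has the same Fourier coefficients as $1$. It follows that $\xi(y)$ is a unitary of $P$ and that $(u_\g\xi(y))_\g$ is an orthonormal basis of $L^2(P)$. The unit vector $\xi(\la y)v_\la$ is orthogonal to all members of this basis but one, so it lies in $\mathcal G\xi(y)$.

Lemma \ref{field} gives $x\in\mathcal U(P)$ with $\xi(y)\in\mathcal Gx^*$ a.e. This has two consequences. First, $x^*v_\la x\in\mathcal G$ for all $\la$. Since $(x^*v_\la x)_\la$ and $(u_\g)_\g$ are both orthonormal bases of $L^2(P)$, we obtain $u_\g=\omega(\g)x^*v_{\delta(\g)}x$ for a character $\omega$ and an isomorphism $\delta$. Second, the constant function $x^*$ is glued from multiples of the $u_\g\xi$, so it is an eigenvector. This means that $xA_0x^*\subset B$.

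Finally, $A_0'\cap M=A$ because $X_0$ is free. So $x^*Bx\subset A$. The elements of $x^*Bx\cdot\mathcal G$ span a dense subspace of $M$, and applying $E_A$ gives $x^*Bx=A$.
\end{proof}

\subsection{Application to mixing extensions}

\begin{lem}\label{sym}
If $N=B_0\rtimes\La$ with $B_0\subset B$, then $B_0\prec_NA_0$ implies $A_0\prec_NB_0$.
\end{lem}

\begin{proof}
Take adjoints in Theorem \ref{popa}(2). This gives a nonzero $A_0$-$B_0$-subbimodule of $L^2(N)$, with projection $p$, whose left $A_0$-dimension $\sum_\g\|pu_\g\|_2^2$ is finite. Its right $B_0$-dimension is $\sum_\la\|pv_\la\|_2^2$. The two sums are equal, as each is the squared Hilbert-Schmidt norm of $p|_{L^2(P)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{graded}, $N=B_0\rtimes\La$. Since $N\ne M$, there is a nonzero $b\in B\ominus B_0\subset M\ominus N$. As $B$ is abelian,
\begin{equation}\label{const}
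\|E_N(b^*wb)\|_2=\|E_N(b^*b)\|_2>0\qquad\text{for all }w\in\mathcal U(B_0).
\end{equation}
By Lemma \ref{mix}, there is no sequence $w_n\in\mathcal U(B_0)$ with $\|E_{A_0}(w_nu_\g^*)\|_2\to0$ for all $\g$. Hence $B_0\prec_NA_0$. By Lemma \ref{sym} we get $A_0\prec_NB_0$, so $A_0\prec_MB$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Only the proof that $B_0\prec_NA_0$ changes. The right translations of the group $K=X_0$ extend to automorphisms $\rho_k$ of $N$ that fix $P$ pointwise. We claim that $\rho_k(B_0)\subset B_0$.

Let $V\subset L^\infty(K)$ be a finite dimensional bi-invariant subspace. Let $e_V$ and $p_\la$ be the projections of $L^2(N)$ onto $\overline{VP}$ and $L^2(B_0)v_\la$. The operator $S=\rho_ke_V$ is $P$-bimodular, so $\la\mapsto\|p_\la Sp_e\|_{\rm HS}^2$ is conjugation invariant. Its sum is $\|e_Vp_e\|_{\rm HS}^2$, which is the right $P$-dimension of $\overline{VP}$, namely $\dim V$. Since $\La$ is icc, $p_\la Sp_e=0$ for $\la\neq e$. Letting $e_V\nearrow1$ by the Peter-Weyl theorem proves the claim.

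Now suppose that $w_n\in\mathcal U(B_0)$ and $\|w_{n,\g}\|_2\to0$ for all $\g$. For $s,t\in A\ominus A_0$, formula \eqref{formula} gives
\[
\int_K\|E_N(s\rho_k(w_n)t)\|_2^2\,dk=\sum_\g\|w_{n,\g}\|_2^2\|\varphi_\g\|_2^2\longrightarrow0 .
\]
As in Lemma \ref{mix}, the convergence extends to all $s,t\in M\ominus N$. Since $\rho_k(w_n)\in\mathcal U(B_0)$, this contradicts \eqref{const}.
\end{proof}

\noindent{\bf Remarks.} 1) If the conclusion of \cite[Theorem 2.9]{CD} holds for the extension $X\to X_0$, then $B_0\prec_NA_0$ is immediate, because $B_0$ commutes with $B\not\subset N$. So (a) and (b) can be replaced by that assumption.

2) Ergodicity of $X$ can be dropped. The center of $M$ is $B^\La$, since $\La$ is icc. So the two traces agree after the measure of $Y$ is multiplied by an invariant density. The only other use of ergodicity was to get $\supp\xi=Y$. In general $\supp\xi$ is a non-null invariant set, and the same argument on this set gives $u_\g=\omega(\g)x^*v_{\delta(\g)}x$. By the icc property there are $\la_n$ such that, for each finite $F\subset\La\setminus\{e\}$, eventually $\la_nF\la_n^{-1}\cap F=\emptyset$. Then $\|E_B(sv_{\la_n}tv_{\la_n}^*)\|_2\to0$ for $s,t\in M\ominus B$. Lemma \ref{distal} with $Q=B$ and $\pi=\Ad x$ yields $xA_0x^*\subset B$, and the last paragraph of the proof of Theorem \ref{criterion} applies unchanged.

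\section{A mixing extension that is not NS-rigid}\label{example}

We now prove Theorem \ref{counter}. The group is $H\rtimes G$ with $H$ abelian. The extension is a Rokhlin cocycle extension (cf.\ \cite{LP}) in which one Bernoulli coordinate is fixed by a random subgroup of $H$. This subgroup is infinite, but it contains a given distant element with small probability, so the extension is mixing. The automorphism is a limit of inner automorphisms given by quadratic phases supported on the random subgroup.

Let $\F=\mathbb Z/3\mathbb Z$. For an $\F$-vector space $V$, we view a symmetric tensor $Q\in V\otimes V$ both as a bilinear form on the dual $V^*$ and as a finite rank map $V^*\to V$.

\subsection{The group}

Start with $E_0=0$, $G_0=\{e\}$ and $C_1=\mathbb Z/2\mathbb Z$. Given finite cyclic groups $C_1,\dots,C_m$, put
\[
G_m=C_1\times\dots\times C_m,\qquad J_m=(G_m\times\{1,\dots,m\})\sqcup\{*\},\qquad n=|J_m|.
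\]
Let $W_m=\F^{2n}$, with basis $(b_i,b_i')_{i\in J_m}$. Let $q_m=\sum_i(b_i\otimes b_i'+b_i'\otimes b_i)$, and let $O_m\subset GL(W_m)$ be the group fixing $q_m$. Define
\[
E_m=\bigoplus_{c\in C_m}c\,(E_{m-1}\oplus W_m),\qquad L_m=\bigoplus_{c\in C_m}c\,E_{m-1}\subset E_m .
\]
Here $C_m$ permutes the copies, while $G_{m-1}$ acts on each copy of $E_{m-1}$ and fixes each copy of $W_m$ pointwise. We identify $E_{m-1}\oplus W_m$ with the copy at $c=e$. Finally, let $C_{m+1}$ be a cyclic group identified, as a set, with
\[
(L_m^*)^{J_m}\times O_m^{C_m}.
\]
Thus a uniform element of $C_{m+1}$ supplies independent uniform $\ell_i\in L_m^*$ and $U_c\in O_m$.

Put $G=\bigcup G_m$, $H=\bigcup E_m$, $\G=H\rtimes G$ and $Q_m=q_1+\dots+q_m$. For each $m$,
\[
H=H_{>m}\oplus\bigoplus_{g\in G/G_m}gE_m,
\]
where $H_{>m}$ is spanned by the translates of the $W_l$ with $l>m$. So every nonzero $h\in H$ has an infinite $G$-orbit. Also $(1-g)H$ is infinite for $g\ne e$, since $G$ permutes the translates of $W_1$ freely. Hence $\G$ is icc.

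Let $\Gb=\prod_mC_m$, with its Haar measure and the translation action of $G$.

\begin{lem}\label{data}
There are measurable maps $\theta_j,k_j:\Gb\to H^*$ $(j\ge1)$ and symmetric tensors $I_m(y)\in E_m\otimes E_m$ $(m\ge1,\ y\in\Gb)$ with the following properties.
\begin{enumerate}
\item[(i)] $\theta_m(y)$, $I_m(y)$ and $k_j(y)|_{E_m}$ depend only on $y_1,\dots,y_{m+1}$. Moreover $\theta_j(y)$ vanishes on $H_{>j}$ and $k_j(y)$ vanishes on $E_{j-1}$.
\item[(ii)] $\theta_j(gy)=g\theta_j(y)$ for $g\in G$, and $I_m(gy)=gI_m(y)$ for $g\in G_m$.
\item[(iii)] At every $y$, the functionals $\theta_j,k_j$ $(j\le m)$ are linearly independent on $E_m$ and satisfy $I_m\theta_j=0$ and $I_mk_j=Q_mk_j$.
\item[(iv)] If $h\ne0$, then for a.e.\ $y$ there is $j$ with $\theta_j(y)(h)\ne0$.
\item[(v)] If $h\in E_m\setminus E_{m-1}$, then $(k_j(y)(h))_{j\le m}$ takes each value with probability at most $5\cdot3^{-m}$.
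\end{enumerate}
\end{lem}

\begin{proof}
At stage $m$ we define $\theta_m$ and the restrictions of $k_1,\dots,k_m$ to $E_m$. For $i\in J_m$ define $\phi_i(y)\in E_m^*$ by
\[
\phi_{g,j}(y)=g\,k_j(g^{-1}y),\qquad\phi_*(y)=\theta_m(y).
\]
We arrange that at every $y$, for all $g,g'\in G_m$ and $j,j',l\le m$:
\begin{enumerate}
\item[(1)] the $\phi_{g,j}$ together with $\theta_1,\dots,\theta_m$ are linearly independent on $E_m$;
\item[(2)] $(gQ_m)(\phi_{g,j},\phi_{g',j'})=(g'Q_m)(\phi_{g,j},\phi_{g',j'})$;
\item[(3)] $(gQ_m)(\phi_{g,j},\theta_l)=0$.
\end{enumerate}
The set $\Gb_m=\{y:y_1=\dots=y_m=e\}$ is a fundamental domain for $G_m$, and we want $\phi_{g'g,j}(g'y)=g'\phi_{g,j}(y)$ and $\phi_*(g'y)=g'\phi_*(y)$ for $g'\in G_m$. So it suffices to define the $\phi_i$, and to check (1)--(3), on $\Gb_m$. Then $\theta_m$ extends from $E_m$ to $H$ by $\theta_m(y)(gh)=\theta_m(g^{-1}y)(h)$ for $g\in G$, $h\in E_m$, and by $0$ on $H_{>m}$.

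\emph{The inductive step.} Fix $y\in\Gb_m$ and write $y_{m+1}=((\ell_i),(U_c))$. Say that the index $(g,j)$ \emph{sits at} $c\in C_m$ if $g\in cG_{m-1}$. The index $*$ sits nowhere. On $cE_{m-1}$ put $\phi_i=\ell_i$ if $i$ does not sit at $c$. If $i=(g,j)$ sits at $c$, then $\phi_i$ is already determined on $cE_{m-1}=gE_{m-1}$: by the previous stage if $j<m$, and as $0$ if $j=m$.

Next, for each $c$ choose linearly independent $\psi_i\in(cW_m)^*$, $i\in J_m$, depending only on the $\ell$'s, such that
\begin{equation}\label{gram}
(cq_m)(\psi_i,\psi_{i'})=-(gQ_{m-1})(\phi_i,\phi_{i'})
\end{equation}
whenever $i=(g,j)$ sits at $c$ and $i'$ does not. The right side involves only values on $cE_{m-1}$. The choice is possible because any symmetric matrix $(a_{ii'})$ is the Gram matrix, for $q_m$, of the independent functionals $b_i^*+\frac12\sum_{i'}a_{ii'}b_{i'}'^*$. Put $\phi_i=\psi_i\circ U_c$ on $cW_m$, which does not change the Gram matrix.

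The $\phi_i$ are independent on $W_m$, where $\theta_1,\dots,\theta_{m-1}$ vanish, so (1) follows by induction. For $g\in cG_{m-1}$ we have $gQ_m=gQ_{m-1}+cq_m$. Hence \eqref{gram} gives (3) for $l=m$, and makes both sides of (2) vanish when $g'\notin cG_{m-1}$. If $g'\in cG_{m-1}$, the terms $cq_m$ in (2) cancel, and what remains is the previous stage at the point $c^{-1}y$ (or $0=0$, if $j$ or $j'$ equals $m$). The same reduction gives (3) for $l<m$.

\emph{The tensors $I_m$.} Complete the family in (1) to a basis of $E_m^*$. Conditions (2) and (3) say exactly that the prescriptions
\[
I_m\phi_{g,j}=(gQ_m)\phi_{g,j},\qquad I_m\theta_l=0
\]
are met by some symmetric tensor. Choose one for each $y\in\Gb_m$, depending only on $y_{m+1}$, and extend $G_m$-equivariantly. The prescriptions then hold at every point, and the case $g=e$ completes the proof of (i)--(iii).

\emph{Proof of (iv) and (v).} Condition on $y_1,\dots,y_m$, and let $g\in G_m$ be such that $gy\in\Gb_m$. If $0\ne h\in E_{m-1}$, then $\theta_m(y)(h)=\ell_*(gh)$ is uniform in $\F$. So for large $m$ these values are independent and uniform, which gives (iv).

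Now let $h\in E_m\setminus E_{m-1}$. Then $k_j(y)(h)=\phi_{g,j}(gy)(gh)$, and $gh\notin gE_{m-1}$. If $gh\in L_m$, it has a nonzero component in a block on which $\phi_{g,j}=\ell_{g,j}$ for all $j$, so the $m$ values are uniform in $\F^m$. Otherwise $gh$ has a nonzero component $w$ in some $cW_m$. Condition on everything except $U_c$. By Witt's theorem, $U_cw$ is uniform among the nonzero vectors of the same length as $w$, and there are at least $(3^n-1)3^{n-1}\ge\frac29\,3^{2n}$ of them. The $m$ independent functionals $\psi_{g,j}$ take prescribed values on exactly $3^{2n-m}$ vectors. This gives (v).
\end{proof}

\subsection{The action}

Let $D=\bigoplus_{j\geq 1}\F$ and put $\theta_y(h)=(\theta_j(y)(h))_j\in\F^{\mathbb N}$ and $\kappa_y(h)=(k_j(y)(h))_j\in D$. By (i) and (iii), $\theta_y$ has dense range and $\kappa_y:H\to D$ is onto. Consider, with the product measures,
\[
X_0=\Gb\times\F^{\mathbb N},\qquad X=X_0\times\{\pm1\}^{G\times D}.
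\]
For $g\in G$ and $h\in H$ define
\begin{align*}
g(y,t,s)&=(gy,t,s'),& s'(g',d)&=s(g^{-1}g',d),\\
h(y,t,s)&=(y,t+\theta_y(h),s''),& s''(g',d)&=s\big(g',\,d-\kappa_{g'^{-1}y}(g'^{-1}h)\big).
\end{align*}
By (ii), these formulas define a pmp action of $\G$ with factor $X_0$.

The action on $X_0$ is profinite, since $(y_1,\dots,y_{m+1},t_1,\dots,t_m)$ is a finite factor for each $m$. It is ergodic, since $\theta_y(H)$ is dense in $\F^{\mathbb N}$ and $G$ is dense in $\Gb$. It is free, since an element outside $H$ moves every $y$ and (iv) deals with the elements of $H$.

The extension $X\to X_0$ is mixing. Indeed, the functions $\chi_S=\prod_{i\in S}s(i)$, for finite nonempty $S\subset G\times D$, have dense $A_0$-linear span in $A\ominus A_0$, so it suffices to check \eqref{mixdef} for them. Fix $(g',d')\in S'$. The function $E_{A_0}(\chi_S\sigma_{hg}(\chi_{S'}))$ is bounded by $1$, and it vanishes unless
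\[
\big(gg',\ d'+\kappa_{(gg')^{-1}y}((gg')^{-1}h)\big)\in S.
\]
This confines $g$ to a finite set. For each such $g$, the probability of this event tends to $0$ as $h\to\infty$, by (v).

Being a mixing extension of a free ergodic profinite action, $\G\ca X$ is free and ergodic, and its distal quotient is $X_0$.

\subsection{The automorphism}

Let $\zeta=e^{2\pi i/3}$ and identify $L(H)$ with $L^\infty(H^*)$ by $u_h(z)=\zeta^{z(h)}$. For a symmetric tensor $Q$ define the unitary $\Phi(Q)\in L(H)$ by $\Phi(Q)(z)=\zeta^{Q(z,z)/2}$, the division being in $\F$. Clearly $\Phi(Q+Q')=\Phi(Q)\Phi(Q')$ and $u_g\Phi(Q)u_g^*=\Phi(gQ)$. Diagonalizing $Q$ and evaluating Gauss sums shows that the Fourier coefficients of $\Phi(Q)$ are supported on the range of $Q$, where they have modulus $3^{-\operatorname{rank}(Q)/2}$. Finally, if $a$ is a unitary with $a^*u_ha=\zeta^{\theta(h)}u_h$ for all $h$, where $\theta\in H^*$, then
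\begin{equation}\label{shift}
\Phi(Q)\,a\,\Phi(Q)^*=\zeta^{\theta(Q\theta)/2}\,a\,u_{Q\theta},
\end{equation}
which depends on $Q$ only through $Q\theta$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $M=L^\infty(X)\rtimes\G$ and $P=L(\G)$. Put $a_j=\zeta^{-t_j}$ and $s_0=s(e,0)$. Then
\[
a_j^*u_ha_j=\zeta^{\theta_j(y)(h)}u_h,\qquad u_hs_0u_h^*=s(e,\kappa_y(h)).
\]
Since $\kappa_y$ is onto, $M$ is generated by $L^\infty(\Gb)$, $P$, $s_0$ and the $a_j$. The algebra $L^\infty(\Gb)$ commutes with $L(H)$, so we can define unitaries
\[
r_m\in L^\infty(\Gb)\tp L(H)\subset M,\qquad r_m(y)=\Phi\big(Q_m-I_m(y)\big).
\]
We check that $\Ad r_m$ is eventually constant on each generator.
\begin{itemize}
\item It fixes $L^\infty(\Gb)$ and $L(H)$ pointwise.
\item It fixes $s_0$. By (i), (iii) and symmetry, every $k_j(y)$ vanishes on the range of $Q_m-I_m(y)$. So the Fourier coefficients of $r_m(y)$ are supported on $\ker\kappa_y$.
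\item For $m\ge j$ we have $(Q_m-I_m)\theta_j=Q_j\theta_j$, by (i) and (iii). Applying \eqref{shift} on each piece of a finite partition of $\Gb$ gives $r_ma_jr_m^*=\Phi(Q_j)a_j\Phi(Q_j)^*$.
\item For $g\in G_l$ and $m\ge l$, the terms $I_m$ cancel by (ii), and $g$ fixes $q_{l+1},\dots,q_m$. Hence $r_mu_gr_m^*=\Phi(Q_l-gQ_l)u_g$.
\end{itemize}
Therefore $\Ad r_m$ converges pointwise in $\|\cdot\|_2$ to a trace preserving endomorphism $\Theta$ of $M$. These formulas show that $\Theta(P)=P$ and that the range of $\Theta$ contains all the generators. So $\Theta$ is an automorphism.

Take $e\ne g\in C_m$. The tensors $Q_m$ and $gQ_m$ live on different summands of $E_m$, so $Q_m-gQ_m$ has rank at least $2m$. Thus all Fourier coefficients of $\Theta(u_g)$ have modulus at most $3^{-m}$.

On the other hand, let $x\in\mathcal U(P)$. Choose a linear combination $x'$ of finitely many group elements, say $r$ of them, with $\|x'\|\le1$ and $\|x-x'\|_2\le\frac14$. For every $\g$, the unit vector $x^*u_\g x$ is within $\frac12$ of $x'^*u_\g x'$, which has at most $r^2$ nonzero Fourier coefficients. So $x^*u_\g x$ has a Fourier coefficient of modulus at least $1/(2r)$. For large $m$, it follows that $\Theta(u_g)$ is not a scalar multiple of any $x^*u_\g x$. Hence \eqref{concl} fails.
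\end{proof}

\noindent{\bf Final remarks.} In the example $\La\ca Y$ equals $\G\ca X$. What fails is the existence of $x,\omega,\delta$, which is the assertion of \cite[Theorem 1.2]{CD} and from which conjugacy is deduced there. We do not know whether, under the original hypotheses, the two actions can even fail to be abstractly conjugate. By Theorem \ref{main}(b), the base of such an example cannot be a compact group, and in ours the finite factors have non-normal stabilizers.

\begin{thebibliography}{BCC+23}

\bibitem[BCC+23]{BCC} J.~Bannon, J.~Cameron, I.~Chifan, K.~Mukherjee, R.~Smith and A.~Wiggins, \emph{Quasinormalizers in crossed products of von Neumann algebras}, arXiv:2308.02735.

\bibitem[Bo12]{Bo12} R.~Boutonnet, \emph{W$^*$-superrigidity of mixing Gaussian actions of rigid groups}, Adv. Math. \textbf{244} (2013), 69--90.

\bibitem[BO08]{BO} N.~P.~Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

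\bibitem[CD19]{CD} I.~Chifan and S.~Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, arXiv:1903.07143. Our numbering and comments refer to the arXiv text.

\bibitem[Dr17]{Dr} D.~Drimbe, \emph{W$^*$-superrigidity for coinduced actions}, arXiv:1711.04943.

\bibitem[Fu77]{Fu77} H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[IPV10]{IPV10} A.~Ioana, S.~Popa and S.~Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. \textbf{178} (2013), 231--286.

\bibitem[LP11]{LP} M.~Lema\'nczyk and F.~Parreau, \emph{Lifting mixing properties by Rokhlin cocycles}, arXiv:1102.0848.

\bibitem[NS02]{NS} S.~Neshveyev and E.~St\o rmer, \emph{Ergodic theory and maximal abelian subalgebras of the hyperfinite factor}, J. Funct. Anal. \textbf{195} (2002), 239--261.

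\bibitem[Po03]{Po03} S.~Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem[Po04]{Po04} S.~Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, II}, Invent. Math. \textbf{165} (2006), 409--451.

\bibitem[PV09]{PV09} S.~Popa and S.~Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. \textbf{182} (2010), 371--417.

\bibitem[Si55]{Si55} I.~M.~Singer, \emph{Automorphisms of finite factors}, Amer. J. Math. \textbf{77} (1955), 117--133.

\bibitem[Zh26]{Zh} Y.~Zhao, \emph{A proof of Popa's conjecture on Cartan subalgebras in Bernoulli crossed products}, arXiv:2612.20870.

\bibitem[Zi76]{Zi76} R.~J.~Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976), 555--588.

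\end{thebibliography}

\end{document}
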